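\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal Everywhere Valid Bounds on False Discovery Proportions\\ in Conformal Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Jin and Cand\`es bound the false discovery proportion (FDP) of conformal p-values at all thresholds at once, using simulation to calibrate an envelope whose shape the user chooses. We determine how small such bounds can be. For any finite set of thresholds and any additive loss, we compute in polynomial time an envelope that is exactly minimax among all valid procedures, at every sample size and confidence level. On the natural grid of conformal p-values, a deterministic version is optimal up to one count per threshold. For outlier detection, we identify the exact minimax FDP bound and show that our envelope nearly attains it at small thresholds. For conformal selection, envelopes are not optimal and can lose an unbounded factor. There we construct a different bound that is valid in finite samples and comes arbitrarily close to the local asymptotic minimax risk at every distribution.
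\end{abstract}

\section{Introduction}

Conformal p-values turn the output of a prediction model into tests that are valid in finite samples \cite{VGS,BCLRS}. An analyst who selects the test points with p-value at most $t$ wants to know how many selections are wrong, and wants to choose $t$ after seeing the data. Let $R(t)$ count the selections and $V(t)$ the wrong ones, so that $\mathrm{FDP}(t)=V(t)/(1\vee R(t))$. Since $R(t)$ is observed, it suffices to bound $V(t)$. We call a bound $U$ \emph{valid} if, under every law allowed by the model,
\[
\PP\big(V(t)\le U(t)\ \text{for all } t\big)\ge 1-\delta .
\]
Here $\delta\in(0,1)$ is fixed. Two applications motivate the problem.

\paragraph{Outlier detection}
We have $n$ calibration points from a reference distribution and $m$ test points, some of which are outliers. A selection is wrong if the point is an inlier \cite{BCLRS}.

\paragraph{Drug discovery}
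We have $n$ measured compounds and $m$ unmeasured ones. A selection is wrong if the compound's unknown response does not exceed a given level. This is the conformal selection problem of \cite{JC}.

\paragraph{Limitations of existing methods}
The main theorem of Song, Jin and Cand\`es \cite[Section 4]{SJC} serves both applications. Given a template $\sigma(t)$, it simulates a cutoff $\hat T$ such that, with probability at least $1-\delta$, the envelope $G(t)=t+\hat T\sigma(t)$ lies above the empirical distribution function of the null conformal p-values. Two questions remain.
\begin{itemize}
\item \emph{Which shape?} Only the scalar $\hat T$ is calibrated. The template is an input, and a poor choice can be costly.
\item \emph{Can another method do better?} No lower bound is given against procedures that use the data in other ways.
\end{itemize}
We answer both questions, measuring a bound by its expected loss at thresholds of the analyst's choice. All the bounds we construct remain valid at every threshold.
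\begin{itemize}
\item We compute the best envelope exactly, in polynomial time and without simulation. It is minimax in finite samples among all valid procedures (Theorem~\ref{thm:main}). Its risk is therefore never larger than that of \cite{SJC}, whatever template and number of simulations are used there. Theorem~\ref{thm:det} gives a deterministic version.
\item For outlier detection, we express the exact minimax risk as a linear program. At small thresholds our envelope attains it up to explicit error terms (Theorem~\ref{thm:outlier}).
\item For conformal selection, we give a valid bound that is not an envelope (Theorem~\ref{thm:selvalid}) and prove a matching asymptotic lower bound (Theorem~\ref{thm:selopt}). Its gain over the bound of \cite{SJC} can be arbitrarily large.
\end{itemize}

\section{Related work}

\paragraph{Simultaneous bounds for conformal p-values.}
Gazin, Blanchard and Roquain \cite{GBR} describe the joint law of conformal p-values by a P\'olya urn, prove a DKW-type inequality, and discuss numerical calibration of templates. Related envelopes appear in \cite{BDMP,FHB}, and \cite{SJC} is the work closest to ours. These methods fix a one-parameter family of shapes in advance. Closed testing converts any family of local tests into simultaneous bounds \cite{GHS,MSS}, but leaves the choice of those tests open.

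\paragraph{Narrowest bands.}
Frey \cite{Frey} finds narrowest one-sample bands for a distribution function using the Brunn--Minkowski inequality, and \cite{KMR} studies bands of small area for Brownian motion. Tatti \cite{Tatti} considers the smallest band containing a given number of curves from a finite list. That problem is NP-hard, but he shows that its Lagrangian relaxation is submodular and has nested solutions. Our search uses the same idea, which goes back to \cite{Topkis}. What we add is its exact implementation for the conformal law, the minimax lower bounds, and the rounding to within one count. The rounding rests on discrete midpoint convexity \cite{Murota,KL,HKS}. The use of Ramsey's theorem to reduce general procedures to rank procedures follows \cite{MSM}.

\paragraph{Prediction-assisted inference.}
Our estimator for conformal selection is a sequential version of the difference estimator of survey sampling \cite{CSW}, which also underlies prediction-powered inference \cite{PPI}. Martingales for sampling without replacement are developed in \cite{WR}, and boundary-crossing methods in \cite{RS,HRMS}. We use the classical Skorokhod embedding for the upper bound and Le Cam's method \cite{vdV} for the lower bound.

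\section{Basic properties of conformal uniform variables}

Put $N=n+m$ and $\Gamma=mN/n$. Let $Z_i=(X_i,Y_i)$, $i\le N$, be exchangeable, with almost surely distinct scores $s(Z_i)$. The first $n$ points form the calibration set. With independent uniform variables $U_j$, define
\[
u_j=\frac{\sum_{i\le n}\ind\{s(Z_i)<s(Z_{n+j})\}+U_j}{n+1},\qquad
\hat F_{n,m}(t)=\frac1m\sum_{j\le m}\ind\{u_j\le t\}.
\]
The multiples of $1/(n+1)$ cut $[0,1]$ into $n+1$ \emph{cells}. A \emph{composition} of $m$ is a vector of nonnegative integers with sum $m$. The following facts are standard; see \cite[Section 2]{GBR}.

\begin{prop}\label{prop:urn}
The cell counts of $u_1,\dots,u_m$ form a uniformly random composition of $m$. Given the counts, the points are independent and uniform in their cells. The counts can be generated by P\'olya's urn, in which each new point joins a cell with probability proportional to one plus its current count. A union of cells of length $\Delta$ has a count with mean $m\Delta$ and variance at most $\Delta(1-\Delta)\Gamma$.
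\end{prop}

Fix rational thresholds $0<t_1<\dots<t_d<1$ and let $K_i=m\hat F_{n,m}(t_i)$. On the lattice $\LL=\{0,\dots,m\}^d$, ordered coordinatewise, define the coverage function
\[
f(g)=\PP(K\le g).
\]

\begin{lemma}\label{lem:f}
\emph{(a)} The function $f$ is nondecreasing, satisfies $f(g)+f(g')\le f(g\wedge g')+f(g\vee g')$, and can be evaluated in $O((n+d)m^3)$ arithmetic operations.

\emph{(b)} If every $t_i$ is a multiple of $1/(n+1)$, then $f>0$ and
\[
f(g)f(g')\le f(g\wedge g')f(g\vee g'),\qquad
f(g)f(g')\le f\Big(\Big\lfloor \frac{g+g'}2\Big\rfloor\Big)f\Big(\Big\lceil \frac{g+g'}2\Big\rceil\Big).
\]
\end{lemma}

\section{Main results}\label{sec:main}

An \emph{envelope procedure} computes a function $G:[0,1]\to[0,1]$ from the calibration data, the test covariates, and randomness independent of the data and of the $U_j$. It is valid if $\PP(\hat F_{n,m}(t)\le G(t)\text{ for all }t)\ge1-\delta$ under every exchangeable law with distinct scores. Its risk is
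\[
\mathcal R(G)=\sum_{i=1}^d\EE\,\ell_i\big(mG(t_i),K_i\big),
\]
where each $\ell_i(x,k)\ge0$ is finite and nondecreasing in $x$. The main example is the weighted slack $\ell_i(x,k)=w_i(x-k)_+$.

\subsection{The minimax envelope}

For $g\in\LL$, let $L(g)=\sum_i\EE\,\ell_i(g_i,K_i)$. Let $G_g$ be the step function equal to $g_1/m$ on $[0,t_1]$, to $g_i/m$ on $(t_{i-1},t_i]$, and to $1$ on $(t_d,1]$. It lies above $\hat F_{n,m}$ everywhere exactly when $K\le g$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_\delta=\min\big\{\EE_\nu L(g):\ \nu\text{ a law on }\LL,\ \EE_\nu f(g)\ge1-\delta\big\}.
\end{equation}
This program has exponentially many variables, but Lemma~\ref{lem:f} lets us solve it quickly.

\begin{algo}[Optimal envelope]\label{alg:env}
Let $\Phi=f$. For $\mu\ge0$, let $g(\mu)$ be the largest minimizer of $L-\mu\Phi$ on $\LL$.
\begin{enumerate}
\item Set $g^-=g(0)$. If $f(g^-)\ge1-\delta$, return $g^-$. Otherwise set $g^+=g(\mu_0)$, where $\mu_0=(1+L(m,\dots,m))/\delta$.
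\item Set $\mu=(L(g^+)-L(g^-))/(\Phi(g^+)-\Phi(g^-))$. If $g^-$ minimizes $L-\mu\Phi$, go to Step 3. Otherwise replace $g^-$ by $g(\mu)$ if $f(g(\mu))<1-\delta$, replace $g^+$ by $g(\mu)$ if not, and repeat Step 2.
\item Return $g^+$ with probability $(1-\delta-f(g^-))/(f(g^+)-f(g^-))$, and $g^-$ otherwise.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:env} uses a number of arithmetic operations polynomial in $n$, $m$ and $d$. Let $g^*$ be its output and $G^*=G_{g^*}$.
\begin{enumerate}
\item[(a)] $G^*$ is valid, and $\mathcal R(G^*)=\Lambda_\delta$ under every law. Its coverage is exactly $1-\delta$ unless the algorithm stops in Step 1.
\item[(b)] Every valid $G$ that is independent of the data has $\mathcal R(G)\ge\Lambda_\delta$ under every law.
\item[(c)] Suppose that $s(x_0,\cdot)$ takes infinitely many values for some $x_0$. Then every valid envelope procedure has worst-case risk at least $\Lambda_\delta$.
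\end{enumerate}
\end{theorem}

Part (b) covers all the Monte Carlo envelopes of \cite{SJC} and all closed-form envelopes. Part (c) says that looking at the data cannot help in the worst case.

\paragraph{The best summary statistic}
The vectors $g(\mu)$ increase with $\mu$ and do not depend on $\delta$. Thus $T^*(F)=\inf\{\mu: mF(t_i)\le g_i(\mu)\text{ for all }i\}$ is a summary statistic in the sense of \cite{SJC}. The optimal envelope at any level mixes at most two members of this one family.

\paragraph{A continuum of thresholds}
Consider the area risk $m\int_0^1\EE(G-\hat F_{n,m})_+\,dt$. Take $t_i=i/(d+1)$ and let $L(g)$ be the area risk of $G_g$, which is additive over the coordinates of $g$. Any valid $G$ can be replaced by its largest nondecreasing minorant and then rounded up to a step function on this grid, at an extra cost of at most $m/(d+1)$. Hence $G^*$ is within $m/(d+1)$ of the infimum over all data-independent envelopes.

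For $n=m\to\infty$, this infimum is $O(\sqrt m)$ by \cite{GBR}. The truncated Higher-Criticism envelope of \cite{SJC}, with a fixed truncation, has area risk of order $m$, because it equals $1$ near $t=1$. The untruncated version has risk of larger order than $\sqrt m$, because the standardized Brownian bridge is almost surely unbounded.

\subsection{Deterministic envelopes}

The guarantee for $G^*$ averages over one coin flip, just as that of \cite{SJC} averages over the simulation. Lemma~\ref{lem:f}(b) gives a nearly optimal envelope with no randomness.

\begin{theorem}\label{thm:det}
Suppose that the $t_i$ are multiples of $1/(n+1)$ and that each $\ell_i(\cdot,k)$ is convex. With polynomially many arithmetic operations and logarithms, one can compute $g^+\in\LL$ such that $f(g^+)\ge1-\delta$ and
\[
L\big((g^+-1)\vee0\big)\le \mathcal R(G)\qquad\text{for every deterministic valid } G .
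\]
For the weighted slack, $\mathcal R(G_{g^+})$ therefore exceeds the best deterministic risk by at most $\sum_iw_i$.
\end{theorem}

\section{Optimal FDP bounds in outlier detection}\label{sec:outlier}

\subsection{Setup}

We identify observations with their real-valued scores, which are distinct. As in \cite[Section 5]{SJC}, the calibration and inlier scores are exchangeable, and the outlier scores are arbitrary. Here $V(t)$ counts the inliers with conformal p-value at most $t$.

Let the $t_i$ be multiples of $1/(n+1)$, and let the weights $w_i\ge0$ sum to one. For $0\le m_1\le m$, the minimax risk is
\[
\mathcal M=\inf_U\ \sup\ \sum_{i=1}^dw_i\,\EE\big(U(t_i)-V(t_i)\big)_+ .
\]
The supremum is over laws with at most $m_1$ outliers. The infimum is over all functions of the scores, possibly randomized, that are valid for any number of outliers.

\subsection{The minimax risk}

The thresholds cut $[0,1]$ into $d+1$ blocks. Let $Q_k$ be the law of the vector $y$ of block counts of $k$ conformal uniform variables, and put $\bar y_i=y_1+\dots+y_i$. We write $K^{(k)}$ for a vector distributed as $\bar y=(\bar y_1,\dots,\bar y_d)$.

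A \emph{count rule} assigns a random vector $\beta(z)\in\LL$ to each possible vector $z$ of observed block counts; these $z$ are the compositions of $m$ into $d+1$ parts. Consider the following problem over count rules:
\begin{equation}\label{eq:LP}
\begin{aligned}
\text{minimize}\quad&\max_{m-m_1\le k\le m}\ \EE_{y\sim Q_k}\ \max_{z\ge y}\ \sum_iw_i\,\EE\big(\beta_i(z)-\bar y_i\big)_+\\
\text{subject to}\quad&\max_{0\le k\le m}\ \EE_{y\sim Q_k}\ \max_{z\ge y}\ \PP\big(\bar y\not\le\beta(z)\big)\le\delta .
\end{aligned}
\end{equation}
The inner expectation and probability are over $\beta(z)$ only. With one auxiliary variable for each maximum, \eqref{eq:LP} is a linear program of size $(m+1)^{O(d)}$.

\begin{theorem}\label{thm:outlier}
\emph{(a)} The value of \eqref{eq:LP} is $\mathcal M$, and a solution gives a minimax bound.

\emph{(b)} Define $\Lambda_\delta$ and $G^*$ as in Section~\ref{sec:main}, with $L(g)=\sum_iw_i\EE(g_i-K_i^{(m-m_1)})_+$. Then $U=mG^*$ is valid and has worst-case risk at most $\Lambda_\delta$. Let $\rho=\sqrt{t_d\Gamma}$, $\eps\in(0,1)$ and $m_*=\lceil(d+1)\rho\sqrt{2/\eps}\,\rceil$. If $m_*\le m_1$, then
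\[
(1-\eps)\Lambda_{\delta+2\eps}-\frac{m_*t_d}{\eps}-\rho\sqrt\eps\ \le\ \mathcal M\ \le\ \Lambda_\delta .
\]
\end{theorem}

The quantity $\rho$ is the scale of the null fluctuations at $t_d$. With $\eps=\sqrt{t_d}$, the subtracted terms are $O(d\,t_d^{1/4}\rho+1)$. At small thresholds, the envelope of Algorithm~\ref{alg:env} is thus a nearly minimax substitute for \eqref{eq:LP}, and its computing time is polynomial in $d$.

\section{Optimal FDP/precision bounds in conformal selection}\label{sec:selection}

\subsection{Setup}

Each unit has a null indicator $H_i=\ind\{Y_i\le c_i\}$, observed only in the calibration set. We include the level $c_i$ in $X_i$. The units are exchangeable and are ranked by a fixed score $s(X)$ without ties, smallest first. Let $V(r)$ count the nulls among the top $r$ test units. Their FDP is $V(r)/r$, and validity now refers to all $r\le m$.

With the clipped score of \cite{JC}, for which $s(x)=c-\hat\mu(x)$, the bound of \cite[Section 6]{SJC} becomes
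\begin{equation}\label{eq:UG}
U_G(r)=mG\Big(\frac{C(r)+1}{n+1}\Big).
\end{equation}
Here $C(r)$ counts the calibration nulls ranked ahead of the $r$th test unit. This bound does not use the information that the test covariates carry about $V(r)$.

\subsection{Methodology}

Rank all $N$ units together and index them by rank $k$. Let $A_k=1$ for calibration units and $A_k=0$ otherwise, and let $k(r)$ be the rank of the $r$th test unit. Put
\[
\theta_k=\frac{n-A_1-\dots-A_{k-1}}{N-k+1},
\]
and call $k$ \emph{active} if $\theta_k\ge\theta_1/2$.

\begin{algo}[Covariate-assisted bound]\label{alg:sel}
The inputs are a predictor $\hat\pi(x)\in[0,1]$ of $H$, a boundary $b:[0,\infty)\to[-\infty,\infty]$, and numbers $\eta\in(0,1)$ and $0<\omega\le\theta_1/2$. For active $k$, set $\hat\pi_k=\hat\pi(X_k)$ and $e_k=H_k-\hat\pi_k$. Otherwise set $\hat\pi_k=1$ and $e_k=0$. With all sums over $k\le k(r)$, compute
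\begin{align*}
\hat V(r)&=\sum_{A_k=0}\hat\pi_k+\sum_{A_k=1}(\theta_k^{-1}-1)e_k,\\
\kappa^+(r)&=\frac2{\omega^2}\sum_{A_k=1}\log\frac{\cos(\omega e_k/2)}{\cos(\omega e_k(\theta_k^{-1}-\frac12))},\qquad
\kappa^-(r)=\frac2{\omega^2}\sum_{A_k=1}\log\frac{\cosh(\omega e_k(\theta_k^{-1}-\frac12))}{\cosh(\omega e_k/2)} .
\end{align*}
With $D=2\omega^{-2}\log(1/\eta)$, return
\[
U(r)=\hat V(r)+\sup\{b(t):\ t\ge0,\ \kappa^-(r)-D\le t\le\kappa^+(r)+D\}.
\]
\end{algo}

Only calibration labels enter these formulas. The idea is that $V-\hat V$ lies below a Brownian motion read at a random time, and $\kappa^\pm$ locate that time. Below, $W$ is a standard Brownian motion.

\begin{theorem}\label{thm:selvalid}
Let $\hat\pi$ and $b$ be independent of the data and of $W$. If $\PP(W(t)\le b(t)\text{ for all }t\ge0)\ge1-\delta+2\eta$, then Algorithm~\ref{alg:sel} is valid under every exchangeable law.
\end{theorem}

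The inputs may also be learned on calibration units that are then set aside, since the other units stay exchangeable given those.

\subsection{Optimality}

Now let the units be i.i.d.\ with law $P$ and Euclidean covariates, and let $n/N\to\lambda\in(0,1)$. Assume that $s(X)$ has a continuous distribution function, and let $S$ be its value at $s(X)$. Put $\pi(x)=\PP(H=1\mid X=x)$. Fix fractions $0=\alpha_0<\alpha_1<\dots<\alpha_J<1$ and weights $w_j>0$, and set $r_j=\lceil\alpha_jm\rceil$. Define
\begin{gather*}
\mathcal R_N(U;P)=\Gamma^{-1/2}\sum_{j=1}^Jw_j\,\EE\big(U(r_j)-V(r_j)\big)_+,\\
\sigma_j^2=\EE[\pi(X)(1-\pi(X));\,S\le\alpha_j],\qquad q_j=\EE[\pi(X);\,S\le\alpha_j].
\end{gather*}
For a random vector $\xi\in\mathbb R^J$, the analogue of \eqref{eq:Lambda} is
\[
\Lambda_\delta[\xi]=\inf\Big\{\sum_jw_j\EE(\beta_j-\xi_j)_+:\ \beta\text{ independent of }\xi,\ \PP(\xi\le\beta)\ge1-\delta\Big\},
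\]
where $\beta$ takes values in $[-\infty,\infty]^J$. Put $\Lambda^*=\Lambda_\delta[(W(\sigma_j^2))_j]$. For $h\in\mathbb R^J$ and large $N$, let $P_{h,N}$ have $P$-density $1+h_j(H-\pi(X))/\sqrt N$ on $\{\alpha_{j-1}<S\le\alpha_j\}$, and $1$ elsewhere.

\begin{theorem}\label{thm:selopt}
\emph{(a)} Every sequence of valid bounds satisfies $\sup_h\limsup_N\mathcal R_N(U;P_{h,N})\ge\Lambda^*$.

\emph{(b)} For each $\eps>0$, the inputs of Algorithm~\ref{alg:sel} can be chosen from $o(n)$ calibration units, without knowledge of $P$, so that the bound is valid in finite samples and
\[
\limsup_N\mathcal R_N(U;P_{h,N})\le\Lambda^*+\eps\qquad\text{for every $P$ and every $h$.}
\]

\emph{(c)} Let $G$ be valid and independent of the data. Suppose that $\sqrt{nm/N}\,(G(t)-t)$ converges in law, uniformly near the $q_j$, to a continuous function, possibly random. Then, with $B$ a Brownian bridge,
\[
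\liminf_N\mathcal R_N(U_G;P)\ge\Lambda_\delta[(B(q_j))_j]\ge\Lambda^*.
\]
If $J=1$ and $\sigma_1>0$, the ratio of the last two quantities is $\sqrt{q_1(1-q_1)}/\sigma_1>1$. For any $J$ and any weights, this ratio is unbounded over $P$.
\end{theorem}

Part (c) covers the Kolmogorov--Smirnov envelope of \cite{SJC}, and the truncated Higher-Criticism envelope when the $q_j$ lie inside its range. Suppose, for example, that we select the top tenth of a library and that each selected compound is a hit with probability $0.1$. Then $q_1=0.09$ and $\sigma_1^2=0.009$. Asymptotically, every such envelope has more than three times the optimal slack, even one designed for that single threshold.

\section{Conclusion}

The envelope problem of \cite{SJC} has an exact finite-sample solution, which can be computed in polynomial time. That solution is also nearly minimax for outlier detection at small thresholds. In conformal selection, the covariates allow a strictly better bound, and we have identified the best first-order risk.

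The results have limits. The exact solution for outlier detection takes time exponential in the number of thresholds. Its lower bound uses outliers that depend on the inliers, which the assumption in \cite{SJC} allows; procedures valid only for independent outliers are not covered. In conformal selection, validity holds in finite samples but optimality is asymptotic. Finally, we report no experiments, and general-purpose submodular minimization may be slow for large $n$ and $m$.

\begin{thebibliography}{99}\small
\bibitem{AD} R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.
\bibitem{PPI} A. N. Angelopoulos, S. Bates, C. Fannjiang, M. I. Jordan and T. Zrnic. Prediction-powered inference. \emph{Science} 382, 2023.
\bibitem{BCLRS} S. Bates, E. Cand\`es, L. Lei, Y. Romano and M. Sesia. Testing for outliers with conformal p-values. \emph{Ann. Statist.} 51, 2023.
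\bibitem{Bj} A. Bj\"orner. A $q$-analogue of the FKG inequality and some applications. \emph{Combinatorica} 31, 2011.
\bibitem{BDMP} G. Blanchard, G. Durand, A. Marandon and R. P\'erier. FDR control and FDP bounds for conformal link prediction. arXiv:2404.02542.
\bibitem{CSW} C. M. Cassel, C. E. S\"arndal and J. H. Wretman. Some results on generalized difference estimation and generalized regression estimation for finite populations. \emph{Biometrika} 63, 1976.
\bibitem{FHB} J.-B. Fermanian, P. Humbert and G. Blanchard. Transductive conformal inference for full ranking. arXiv:2501.11384.
\bibitem{Frey} J. Frey. Optimal distribution-free confidence bands for a distribution function. \emph{J. Statist. Plann. Inference} 138, 2008.
\bibitem{GBR} U. Gazin, G. Blanchard and E. Roquain. Transductive conformal inference with adaptive scores. \emph{AISTATS}, 2024. arXiv:2310.18108.
\bibitem{GHS} J. J. Goeman, J. Hemerik and A. Solari. Only closed testing procedures are admissible for controlling false discovery proportions. \emph{Ann. Statist.} 49, 2021.
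\bibitem{HKS} D. Halikias, B. Klartag and B. A. Slomka. Discrete variants of Brunn--Minkowski type inequalities. \emph{Ann. Fac. Sci. Toulouse} 30, 2021. arXiv:1911.04392.
\bibitem{HRMS} S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} 49, 2021.
\bibitem{JC} Y. Jin and E. J. Cand\`es. Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.} 24, 2023.
\bibitem{KMR} W. S. Kendall, J.-M. Marin and C. P. Robert. Confidence bands for Brownian motion and applications to Monte Carlo simulation. \emph{Stat. Comput.} 17, 2007.
\bibitem{KL} B. Klartag and J. Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.} 247, 2019.
\bibitem{MSS} C. G. Magnani, M. Sesia and A. Solari. Collective outlier detection and enumeration with conformalized closed testing. arXiv:2308.05534.
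\bibitem{MSM} S. Moran, M. Snir and U. Manber. Applications of Ramsey's theorem to decision tree complexity. \emph{J. ACM} 32, 1985.
\bibitem{Murota} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{RS} H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.} 41, 1970.
\bibitem{Sch} A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B} 80, 2000.
\bibitem{SJC} Z. Song, Y. Jin and E. J. Cand\`es. Everywhere valid bounds on false discovery proportions in conformal inference. arXiv:2605.20726, 2026.
\bibitem{Stone} C. J. Stone. Consistent nonparametric regression. \emph{Ann. Statist.} 5, 1977.
\bibitem{Tatti} N. Tatti. Approximation algorithms for confidence bands for time series. arXiv:2112.06225.
\bibitem{Topkis} D. M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 1978.
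\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{VGS} V. Vovk, A. Gammerman and G. Shafer. \emph{Algorithmic Learning in a Random World}. Springer, 2005.
\bibitem{WR} I. Waudby-Smith and A. Ramdas. Confidence sequences for sampling without replacement. \emph{NeurIPS}, 2020.
\end{thebibliography}

\appendix

\section{Proofs for Sections 3 and \ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
(a) Monotonicity is clear. For the inequality, take expectations in
\[
\ind\{K\le g\}+\ind\{K\le g'\}\le\ind\{K\le g\wedge g'\}+\ind\{K\le g\vee g'\}.
\]
To evaluate $f$, cut the cells at the $t_i$, and let piece $l$ occupy a fraction $x_l$ of its cell. By Proposition~\ref{prop:urn}, the pieces receive counts $(y_l)$ with probability
\[
\binom Nn^{-1}\prod_{\text{cells}}\bigg[\Big(\sum_{l\in\text{cell}}y_l\Big)!\prod_{l\in\text{cell}}\frac{x_l^{y_l}}{y_l!}\bigg].
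\]
Sum this over the counts with $K\le g$, one piece at a time, recording the running total and the total within the current cell. There are at most $n+d+1$ pieces, $O(m^2)$ states, and $O(m)$ transitions from each state.

(b) Setting unused coordinates to $m$, we may assume that $d=n$ and $t_i=i/(n+1)$. Then $K$ is uniform on the nondecreasing sequences in $\LL$, and $f(g)\ge f(0)>0$. Let $(x\sqcap y,x\sqcup y)$ denote either $(x\wedge y,x\vee y)$ or $(\lfloor\frac{x+y}2\rfloor,\lceil\frac{x+y}2\rceil)$. We use the following result, due to \cite{AD} in the first case and to \cite{KL,HKS} in the second; see \cite[Theorems 1.1 and 1.2]{HKS}. If $f_1,\dots,f_4:\mathbb Z^n\to[0,\infty)$ satisfy $f_1(x)f_2(y)\le f_3(x\sqcap y)f_4(x\sqcup y)$ for all $x,y$, then
\[
\textstyle(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4).
\]
Apply it to the indicators of the nonnegative nondecreasing sequences lying below $g$, $g'$, $g\sqcap g'$ and $g\sqcup g'$. The hypothesis holds because $\sqcap$ and $\sqcup$ act coordinatewise and are monotone in both arguments. (The first inequality in (b) also appears in \cite{Bj}.)
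\end{proof}

\begin{lemma}\label{lem:ramsey}
Suppose that a randomized rule maps $M$-tuples of distinct positive integers to a finite set. For every $\eps>0$, there are an infinite set $\mathcal S$ and a rule depending only on the relative order of the tuple, such that the two output laws are within $\eps$ in total variation on all tuples from $\mathcal S$.
\end{lemma}

\begin{proof}
Partition the simplex of output laws into finitely many pieces of diameter at most $\eps$. Color each $M$-element set by the list of pieces containing the output laws of its $M!$ orderings. By Ramsey's theorem, there is an infinite set $\mathcal S$ whose $M$-element subsets all have the same color. Any one of these subsets defines the new rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Nested minimizers.} The function $\Phi$ is nondecreasing and supermodular, and $L(g\wedge g')+L(g\vee g')=L(g)+L(g')$. Write $\Psi_\mu=L-\mu\Phi$. For $0\le\mu\le\mu'$,
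\begin{align*}
\Psi_\mu(g\wedge g')+\Psi_{\mu'}(g\vee g')
&=L(g)+L(g')-\mu\big[\Phi(g\wedge g')+\Phi(g\vee g')\big]-(\mu'-\mu)\Phi(g\vee g')\\
&\le\Psi_\mu(g)+\Psi_{\mu'}(g').
\end{align*}
So if $g$ minimizes $\Psi_\mu$ and $g'$ minimizes $\Psi_{\mu'}$, then $g\vee g'$ minimizes $\Psi_{\mu'}$. Hence the largest minimizer $g(\mu)$ exists and is nondecreasing in $\mu$.

\emph{Running time.} Identify $g$ with the set $\{(i,x):1\le x\le g_i\}$. These sets are closed under unions and intersections, in a ground set of size $dm$. A submodular function on such a family can be minimized with polynomially many evaluations and arithmetic operations \cite{Sch}. At most $dm$ further minimizations, each with one coordinate bounded below, give the largest minimizer. Lemma~\ref{lem:f}(a) supplies the evaluations of $f$, and also the marginal laws needed for $L$.

In Step 1, comparing $g(\mu_0)$ with $(m,\dots,m)$ gives $\Phi(m,\dots,m)-\Phi(g(\mu_0))<\delta$. So $f(g^+)\ge1-\delta$. Throughout Step 2 we therefore have $f(g^-)<1-\delta\le f(g^+)$, with $g^\pm=g(\mu^\pm)$ for some $\mu^-<\mu^+$. The optimality of $g^\pm$ gives $\mu^-\le\mu\le\mu^+$, so $g^-\le g(\mu)\le g^+$. By the choice of $\mu$, $\Psi_\mu(g^-)=\Psi_\mu(g^+)$. If the loop does not stop, $g(\mu)$ differs from both vectors, and $\|g^+-g^-\|_1$ decreases. The loop thus ends after at most $dm$ rounds.

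(a) If the algorithm stops in Step 1, its output is feasible and minimizes $L$. Otherwise both $g^-$ and $g^+$ minimize $\Psi_\mu$ for some $\mu\ge0$, and $\EE f(g^*)=1-\delta$. Every $\nu$ feasible for \eqref{eq:Lambda} satisfies
\[
\EE_\nu L\ge\EE_\nu\Psi_\mu+\mu(1-\delta)\ge\min\Psi_\mu+\mu(1-\delta)=\EE L(g^*).
\]

(b) The law $\nu$ of $(\lfloor mG(t_i)\rfloor)_i$ is feasible for \eqref{eq:Lambda}, and $\EE_\nu L\le\mathcal R(G)$.

(c) Choose $y_1,y_2,\dots$ with distinct scores $s(x_0,y_l)$, and set all covariates to $x_0$. The procedure then maps the $n$ calibration indices to $g=(\lfloor mG(t_i)\rfloor)_i\in\LL$. Apply Lemma~\ref{lem:ramsey}, take $N$ indices from $\mathcal S$, and assign them to the units in uniformly random order. This law is exchangeable.

The vector $K$ depends only on the set of calibration indices and on the $U_j$. It is therefore independent of the relative order of those indices. Hence $(g,K)$ is within $\eps$ in total variation of an independent pair whose first component has some law $\nu_\eps$. It follows that $\EE_{\nu_\eps}f\ge1-\delta-\eps$, and that $\EE_{\nu_\eps}L$ is at most the worst-case risk plus $O(\eps)$. Any limit point of $\nu_\eps$ as $\eps\to0$ is feasible for \eqref{eq:Lambda}, which proves (c).
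\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Run Steps 1 and 2 of Algorithm~\ref{alg:env} with $\Phi=\log f$. This function is nondecreasing and supermodular by Lemma~\ref{lem:f}(b), and $\log f(g(\mu_0))>-\delta\ge\log(1-\delta)$. The analysis above therefore applies. If Step 1 returns a vector, take it as $g^+$. Otherwise we obtain minimizers $g^-\le g^+$ of $\Psi_\mu$ with $f(g^-)<1-\delta\le f(g^+)$.

Let $g'$ and $g''$ be the floor and ceiling of $(g^-+g^+)/2$. Convexity of the losses and Lemma~\ref{lem:f}(b) give
\[
\Psi_\mu(g')+\Psi_\mu(g'')\le\Psi_\mu(g^-)+\Psi_\mu(g^+),
\]
so $g'$ and $g''$ are minimizers too. In the chain $g^-\le g'\le g''\le g^+$, the coverage passes the level $1-\delta$ at some consecutive pair. Replace $(g^-,g^+)$ by that pair. This takes a gap $\|g^+-g^-\|_\infty=a$ to at most $\lfloor a/2\rfloor\vee1$, so after $O(\log m)$ repetitions $g^+\le g^-+1$.

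If $G$ is deterministic and valid, then $g=(\lfloor mG(t_i)\rfloor)_i$ has $f(g)>f(g^-)$. Therefore
\[
\mathcal R(G)\ge L(g)\ge L(g^-)+\mu\big(\Phi(g)-\Phi(g^-)\big)\ge L(g^-)\ge L\big((g^+-1)\vee0\big).\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:outlier}}

\begin{proof}[Proof of Theorem~\ref{thm:outlier}(a)]
With $k$ inliers, their block counts $y$ have law $Q_k$, and the observed counts satisfy $z\ge y$. A feasible count rule thus gives a valid bound $mG_{\beta(z)}$ whose risk is at most the objective of \eqref{eq:LP}.

Conversely, let $U$ be valid. Round each $U(t_i)$ down and clip it to $[0,m]$; this neither lowers coverage nor raises risk. Apply Lemma~\ref{lem:ramsey} to the resulting map from $N$ scores to $\LL$.

For each $z$, let $\Pi_z$ be the following law on relative orders of the data. In block $j$, the cell counts of the test points form a uniform composition of $z_j$, independently across blocks. The calibration points, and the test points, are in uniformly random order among themselves. Define $\beta^\eps(z)$ by applying the order-based rule of Lemma~\ref{lem:ramsey} to a draw from $\Pi_z$.

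Fix $k$ and any map $y\mapsto z(y)\ge y$. We construct data as follows.
\begin{enumerate}
\item Choose $n+k$ elements of $\mathcal S$, leaving at least $m$ unused elements in every gap and at both ends. Assign them in uniformly random order to the calibration points and inliers. Let $y$ be the resulting block counts.
\item In each block $j$, add $z_j(y)-y_j$ outliers by continuing P\'olya's urn on the cells of that block. Place them on unused elements of $\mathcal S$.
\item Permute the test indices uniformly.
\end{enumerate}
Given $y$, the inlier cell counts in the different blocks are independent uniform compositions. The urn preserves this property, so the relative order of the data has law $\Pi_{z(y)}$. Given the set of inlier indices, the data satisfy our exchangeability assumption with $m-k$ outliers.

It follows that, against the map $z(\cdot)$, the rule $\beta^\eps$ has miscoverage at most $\delta+\eps$. If $k\ge m-m_1$, its risk is at most the worst-case risk of $U$ plus $m\eps$. Choose $z(y)$ to attain the inner maximum, separately for the constraint and the objective of \eqref{eq:LP}. The set of count rules is compact, so letting $\eps\to0$ gives a feasible rule whose objective is at most the worst-case risk of $U$.
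\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outlier}(b)]
Generate all the vectors $K^{(k)}$ from one urn, so that they increase with $k$. Validity of $mG^*$ follows from $K^{(k)}\le K^{(m)}$. The risk bound follows from $K^{(k)}\ge K^{(m-m_1)}$ for $k\ge m-m_1$.

For the lower bound, we show that the outliers can hide the inlier counts. Let $\Delta_j$ be the block lengths, $k_0=m-m_*$ and $x=\rho\sqrt{2/\eps}$. Since $k_0+(d+1)x\le m$, there is a composition $z^*$ of $m$ with $z_j^*\ge\lfloor k_0\Delta_j+x\rfloor$ for all $j$. For $k\le k_0$, Proposition~\ref{prop:urn} bounds the sum of the variances of the first $d$ block counts by $\rho^2$, and the variance of the last by $\rho^2$. By Chebyshev's inequality, the event $E=\{y\le z^*\}$ satisfies
\[
Q_k(E^c)\le2\rho^2/x^2=\eps .
\]
Let $\beta=\beta(z^*)$ for a solution of \eqref{eq:LP}, drawn independently of the urn. The constraint at $k=k_0$ gives $\PP(K^{(k_0)}\not\le\beta)\le\delta+\eps$. Every coordinate of $K^{(m)}-K^{(k_0)}$ is at most the last one, whose mean is $m_*t_d$. By Markov's inequality, $\beta+m_*t_d/\eps$ covers $K^{(m)}$ with probability at least $1-\delta-2\eps$. Rounding down and clipping at $m$, we obtain
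\begin{equation}\label{eq:Lbeta}
\EE L(\beta)\ge\Lambda_{\delta+2\eps}-m_*t_d/\eps .
\end{equation}

Now take $k=m-m_1\le k_0$. The objective of \eqref{eq:LP} gives $\mathcal M\ge\sum_iw_i\EE[(\beta_i-\bar y_i)_+;E]$. By independence, Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\EE[(\beta_i-\bar y_i)_+;E^c]\le\eps\,\EE(\beta_i-\EE\bar y_i)_++\EE[|\bar y_i-\EE\bar y_i|;E^c]\le\eps\,\EE(\beta_i-\bar y_i)_++\rho\sqrt\eps .
\]
Thus $\mathcal M\ge(1-\eps)\EE L(\beta)-\rho\sqrt\eps$, and \eqref{eq:Lbeta} finishes the proof.
\end{proof}

\section{Proofs for Section \ref{sec:selection}}

\subsection{Proof of Theorem \ref{thm:selvalid}}

Condition on the unordered sample and on the inputs. The ranked list $(X_k,H_k)$ is then fixed, and $\PP(A_k=1\mid A_1,\dots,A_{k-1})=\theta_k$. In particular, $e_k$ is determined by $A_1,\dots,A_{k-1}$. Let $M_k$ be the sum of $(1-A_l/\theta_l)e_l$ over active $l\le k$. Direct substitution gives
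\begin{equation}\label{eq:decomp}
V(r)=\hat V(r)+M_{k(r)}-\sum_{k\le k(r),\ k\text{ inactive}}(1-A_k)(1-H_k).
\end{equation}

We may generate the $A_k$ from a Brownian motion $W$ that is independent of the conditioning variables. Put $\tau_0=0$. If $e_k\ne0$, let $\tau_k$ be the first time from $\tau_{k-1}$ on at which $W-W(\tau_{k-1})$ equals $e_k$ or $-(\theta_k^{-1}-1)e_k$. Set $A_k=1$ in the second case, which has probability $\theta_k$. If $e_k=0$, put $\tau_k=\tau_{k-1}$ and draw $A_k$ with an independent coin. Then $M_k=W(\tau_k)$ for all $k$.

Consider a step with $e_k\neq0$. Let $I_t=W(\tau_{k-1}+t)-W(\tau_{k-1})-e_k/2$ and $T=\tau_k-\tau_{k-1}$. Up to time $T$ we have $\omega|I_t|\le\omega/\theta_k\le1$, so the martingales $e^{\omega^2t/2}\cos(\omega I_t)$ and $e^{-\omega^2t/2}\cosh(\omega I_t)$ are positive. Optional stopping and Fatou's lemma give, conditionally on the past,
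\[
\EE\Big[e^{\omega^2T/2}\frac{\cos(\omega I_T)}{\cos(\omega e_k/2)}\Big]\le1,\qquad
\EE\Big[e^{-\omega^2T/2}\frac{\cosh(\omega I_T)}{\cosh(\omega e_k/2)}\Big]\le1 .
\]
Here $|I_T|=|e_k|/2$ if $A_k=0$, and $|I_T|=|e_k|(\theta_k^{-1}-\frac12)$ if $A_k=1$. Let $\kappa_k^\pm$ denote the sums in Algorithm~\ref{alg:sel} taken up to rank $k$. We have shown that $\exp\{\omega^2(\tau_k-\kappa_k^+)/2\}$ and $\exp\{\omega^2(\kappa_k^--\tau_k)/2\}$ are supermartingales started at one. By Ville's inequality, with probability at least $1-2\eta$,
\begin{equation}\label{eq:clock}
\kappa_k^--D\le\tau_k\le\kappa_k^++D\qquad\text{for all }k .
\end{equation}
If also $W\le b$ everywhere, then \eqref{eq:decomp} gives $V(r)\le\hat V(r)+b(\tau_{k(r)})\le U(r)$ for all $r$. A union bound completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:selopt}}

For $v\in[0,1]^J$, write $\Lambda(v)=\Lambda_\delta[(W(v_j))_j]$. Write $\sigma^2=(\sigma_j^2)_j$, so that $\Lambda^*=\Lambda(\sigma^2)$.

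\begin{lemma}\label{lem:cont}
For each $\eps>0$ there is $\gamma\in(0,1)$ with the following property. If $v\in[0,1]^J$ and $\beta$ is feasible for $\Lambda(v)$, then there is $\beta'$, independent of $W$, such that
\[
\PP\big(W(t)\le\beta'_j\text{ for all $j$ and all $t\ge0$ with }|t-v_j|\le\gamma\big)\ge1-\delta+\gamma
\]
and
\[
\sum_jw_j\EE(\beta_j'-W(v_j'))_+\le\sum_jw_j\EE(\beta_j-W(v_j))_++\eps\qquad\text{whenever }\|v'-v\|_\infty\le\gamma .
\]
In particular, $|\Lambda(v)-\Lambda(v')|\le\eps$ if $v,v'\in[0,1]^J$ and $\|v'-v\|_\infty\le\gamma$.
\end{lemma}

\begin{proof}
Choose $C$ with $\PP(\max_{[0,2]}W>C)\le\delta/2$. Let $\beta'=\beta+a$ with probability $1-a$, and $\beta'=(C,\dots,C)$ otherwise. Let $p(\gamma)$ be the probability that $W$ oscillates by more than $a$ on some subinterval of $[0,2]$ of length $\gamma$. The miscoverage is at most $\delta-a\delta/2+p(\gamma)$. The risk grows by at most $(a+\sqrt\gamma+a(C+\sqrt2))\sum_jw_j$. Take $a$ small, and then $\gamma$ small.
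\end{proof}

\paragraph{Part (a).}
Let $a_j=\sigma_j^2-\sigma_{j-1}^2$, with $\sigma_0=0$. Let $\zeta_j$ and $\zeta'_j$ be the sums of $N^{-1/2}(H-\pi(X))\ind\{\alpha_{j-1}<S\le\alpha_j\}$ over the calibration units and the test units, respectively. The log-likelihood ratio of the full sample under $P_{h,N}$ to that under $P$ is
\[
\sum_j\big\{h_j(\zeta_j+\zeta_j')-h_j^2a_j/2\big\}+o_P(1).
\]
Let $\bar V_j$ be the sum of $\pi(X)$ over the top $r_j$ test units, and put $\chi_j=(U(r_j)-\bar V_j)/\sqrt\Gamma$. The set of top $r_j$ test units differs from the set of test units with $S\le\alpha_j$ in $O_P(\sqrt N)$ members, and this difference depends only on the covariates. Hence
\[
\frac{V(r_j)-\bar V_j}{\sqrt\Gamma}=\xi_j+o_P(1),\qquad\text{where }\xi_j=\sqrt{\frac\lambda{1-\lambda}}\,\sum_{l\le j}\zeta_l' .
\]
The pair $(\chi,\zeta)$ depends only on the observed data and the procedure's randomization. Given these, the central limit theorem applies to $\zeta'$ with a deterministic limiting covariance. So, along a subsequence, $(\chi,\zeta,\zeta')$ converges in law under $P$, with $\chi$ valued in $[-\infty,\infty]^J$ and with $\zeta'$ independent of $(\chi,\zeta)$ in the limit.

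By Le Cam's third lemma \cite[Theorem 6.6]{vdV}, the same subsequence converges under every $P_{h,N}$. We keep the same letters for the limits. The variables
\[
\zeta_j\sim\mathcal N(\lambda a_jh_j,\lambda a_j),\qquad\zeta_j'\sim\mathcal N((1-\lambda)a_jh_j,(1-\lambda)a_j)
\]
are all independent, and the law of $\chi$ given $(\zeta,\zeta')$ depends only on $\zeta$. By the portmanteau theorem and Fatou's lemma, for every $h$,
\[
\PP_h(\xi\le\chi)\ge1-\delta,\qquad\sum_jw_j\EE_h(\chi_j-\xi_j)_+\le\limsup_N\mathcal R_N(U;P_{h,N}).
\]

Average these inequalities over independent $h_j\sim\mathcal N(0,\varsigma^2)$. Then $\xi-\EE[\xi\mid\zeta]$ is independent of $(\chi,\zeta)$. It has independent Gaussian increments with variances
\[
\frac\lambda{1-\lambda}\Big\{(1-\lambda)a_j+\frac{(1-\lambda)^2a_j^2\varsigma^2}{1+\lambda a_j\varsigma^2}\Big\},
\]
which increase to $a_j$ as $\varsigma\to\infty$. Let $v^\varsigma$ be the vector of their partial sums. The vector $\chi-\EE[\xi\mid\zeta]$ is feasible for $\Lambda(v^\varsigma)$, so $\sup_h\limsup_N\mathcal R_N\ge\Lambda(v^\varsigma)$. Let $\varsigma\to\infty$ and apply Lemma~\ref{lem:cont}. \qed

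\paragraph{Part (b).}
Take $\gamma$ from Lemma~\ref{lem:cont}. Set aside two samples of $\lceil\sqrt n\,\rceil$ calibration units; this changes $n$, $N$ and $\Gamma$ only by factors $1+o(1)$. On the first sample, fit a nearest-neighbor estimate $\hat\pi$ with $\EE(\hat\pi(X)-\pi(X))^2\to0$ for every $P$, which exists by \cite{Stone}. On the second, let $\hat v_j$ be the mean of $(H-\hat\pi(X))^2\ind\{s(X)\le\hat s_j\}$, where $\hat s_j$ is the empirical $\alpha_j$-quantile of the score. Round $\hat v_j$ down to a multiple of $\gamma/4$. Then $\|\hat v-\sigma^2\|_\infty\le\gamma/2$ with probability tending to one. By contiguity, these convergences also hold in probability under $P_{h,N}$.

For each of the finitely many values of $\hat v$, fix a feasible $\beta$ whose risk is within $\eps$ of $\Lambda(\hat v)$. Draw the corresponding $\beta'$ of Lemma~\ref{lem:cont}. Define $C'>0$ by $e^{-2C'^2}=\gamma/2$, and put
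\[
b_0(t)=\min\Big\{C'(1+t),\ \min_{j:\,|t-\hat v_j|\le\gamma}\beta_j'\Big\},\qquad b(t)=\sqrt\Gamma\,b_0(t/\Gamma).
\]
Take $\eta=\gamma/4$ and $\omega=\min\{N^{-1/4},\theta_1/2\}$. Brownian motion crosses the line $C'(1+t)$ with probability $e^{-2C'^2}$, so it crosses $b$ with probability at most $\delta-\gamma/2=\delta-2\eta$. Theorem~\ref{thm:selvalid} gives validity.

We now bound the risk under $P_{h,N}$. Fix $\alpha\in(\alpha_J,1)$. The sequence $\theta_k$ is a martingale with variance $O(1/N)$ for $k\le\alpha N$. By Doob's and Chebyshev's inequalities, outside an event of probability $O(1/N)$, we have $k(r_J)\le\alpha N$ and all ranks up to $\alpha N$ are active. Moreover, $\max_{k\le\alpha N}|\theta_k-\lambda|\to0$ and $k(r_j)/N\to\alpha_j$ in probability. Both $\tan x$ and $\tanh x$ equal $x(1+O(x^2))$ on $[0,1]$. Integrating these relations gives
\[
\kappa^\pm(r)=(1+O(\omega^2))\sum_{k\le k(r),\,A_k=1}e_k^2\,\frac{1-\theta_k}{\theta_k^2}.
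\]
By the law of large numbers, $\kappa^\pm(r_j)/\Gamma\to\sigma_j^2$ in probability. Also $D/\Gamma\to0$. Since \eqref{eq:clock} holds for every $\eta$, it follows that $\tau_{k(r_j)}/\Gamma\to\sigma_j^2$ in probability.

The process $W_N(t)=W(\Gamma t)/\sqrt\Gamma$ is a standard Brownian motion independent of $(\hat v,\beta')$. With probability tending to one, the window defining $U(r_j)$, divided by $\Gamma$, lies within $\gamma$ of $\hat v_j$. So \eqref{eq:decomp} gives
\begin{equation}\label{eq:slack}
\Gamma^{-1/2}\big(U(r_j)-V(r_j)\big)_+\le\big(\beta_j'-W_N(\sigma_j^2)\big)_+\ind\{\|\hat v-\sigma^2\|_\infty\le\gamma\}+o_P(1).
\end{equation}

The left side of \eqref{eq:slack} is bounded in $L^2$. Indeed, $\kappa^+=O(N)$ surely, so $U-\hat V\le O(\sqrt N)$. Doob's inequality gives $\EE\max_kM_k^2=O(N)$. The last sum in \eqref{eq:decomp} is at most $N$ and vanishes outside an event of probability $O(1/N)$. We may therefore take expectations in \eqref{eq:slack}.

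By Lemma~\ref{lem:cont}, for each $\hat v$ within $\gamma$ of $\sigma^2$,
\[
\sum_jw_j\EE\big[(\beta_j'-W_N(\sigma_j^2))_+\mid\hat v\big]\le\Lambda(\hat v)+2\eps\le\Lambda^*+3\eps .
\]
Replacing $\eps$ by $\eps/3$ proves (b). \qed

\paragraph{Part (c).}
Apply Donsker's theorem in both samples to the functions $H\ind\{S\le\alpha\}$. The value of $S$ at the $r_j$th test unit tends to $\alpha_j$, so jointly in $j$,
\[
\Gamma^{-1/2}\big(V(r_j)-mC(r_j)/n\big)\Rightarrow B(q_j),\qquad C(r_j)/n\to q_j\text{ in probability}.
\]
Let $\beta(\cdot)$ be the limit in the hypothesis. It is independent of $B$. By \eqref{eq:UG},
\[
\Gamma^{-1/2}\big(U_G(r_j)-V(r_j)\big)\Rightarrow\beta(q_j)-B(q_j).
\]
Validity and the portmanteau theorem make $(\beta(q_j))_j$ feasible for $\Lambda_\delta[(B(q_j))_j]$. Fatou's lemma gives the first inequality.

The families $(H-\pi(X))\ind\{S\le\alpha\}$ and $\pi(X)\ind\{S\le\alpha\}$ are uncorrelated. Hence $(B(q_j))_j$ has the law of $(W(\sigma_j^2))_j+\xi'$ for an independent Gaussian vector $\xi'$. If $\beta$ is feasible for this sum, then $\beta-\xi'$ is feasible for $\Lambda^*$ with the same risk. This gives the second inequality.

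When $J=1$, scaling shows that a centered Gaussian variable with standard deviation $\sigma$ has $\Lambda_\delta=w_1c_\delta\sigma$. The constant $c_\delta$ is finite. It is positive because, for a standard Gaussian $\xi$ and a feasible $\beta$, we have $\PP(\beta-\xi\ge x)\ge1-\delta-x/\sqrt{2\pi}$ for all $x>0$. This gives the stated ratio. It exceeds one because
\[
q_1(1-q_1)-\sigma_1^2=\Var\big(\pi(X)\ind\{S\le\alpha_1\}\big)>0 .
\]
For general $J$, take $\pi$ equal to a constant $\pi_0$ and let $\pi_0\uparrow1$. Then $\Lambda^*=O(\sqrt{1-\pi_0})$, whereas $\Lambda_\delta[(B(q_j))_j]\ge w_1c_\delta\sqrt{q_1(1-q_1)}$ stays bounded away from zero. \qed

\end{document}
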